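# A short proof that vertex-weighted APSP takes O(kn²) time on graphs of clique-width k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kratsch and Nelles proved that all-pairs shortest paths in an n-vertex graph with non-negative vertex weights can be computed in O(k²n²) time from a clique-width k-expression. They asked whether O(kn²) is possible. We give a self-contained, one-page proof of this stronger bound. The algorithm keeps one distance matrix and applies one update rule to it. It uses no auxiliary graph and no shortest-path subroutine.

## 1. The result and earlier work

Let G = (V, E) be a graph with n vertices, m edges and vertex weights ω: V → ℝ≥0. The weight of a walk is the sum of the weights of its vertices, counted with multiplicity and including both ends. The distance from u to v is the least weight of a u–v walk, or ∞ if there is none. Since weights are non-negative, every finite distance is attained by a path, and the distance from v to itself is ω(v). The same definitions apply to digraphs, and we regard an undirected edge as two opposite arcs. *Vertex-weighted all-pairs shortest paths* (APSP) asks for the matrix of all distances.

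A *k-expression* [5] builds a graph whose vertices carry labels from {1, …, k}, using four operations:

- create a labelled vertex;
- take the disjoint union of two labelled graphs;
- change every label i to j;
- join every vertex labelled i to every vertex labelled j, where i ≠ j.

**Theorem.** *Given a graph G, a k-expression for G and weights ω: V → ℝ≥0, vertex-weighted APSP can be solved deterministically in O(kn²) time.*

As in [1], adding or comparing two weights takes constant time, and the expression has length O(n + m). A longer expression costs only the additional time needed to read it once.

### Previous results

**Kratsch and Nelles** [1] proved this statement with the bound O(k²n²). It is the main theorem of their paper. They convert the expression to an NLC-expression, build a 4k-vertex auxiliary digraph at each binary node, and interpret four kinds of distances in that digraph. They then combine three families of tables in three passes over the tree. They leave O(kn²) as an open question. Their separate result on modular-width is not treated here.

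**Ducoffe** obtained O(kn² log n) for unweighted graphs [2], and O(kn²) up to polylogarithmic factors for non-negative vertex weights [3]. He converts the expression to a partition tree and decomposes it at centroids, rebuilding a partition tree for each piece. Graph searches from the bicliques of each cut give distance labels, which are then decoded for every pair. Because of the logarithmic factors, these bounds do not imply the theorem of [1] for small k.

**Bonnet, Duron, Pilipczuk, Sokołowski and Toruńczyk** [4] solve APSP in O(n²) time on every fixed class of linear neighbourhood complexity. This includes classes of bounded clique-width, and no expression is needed. Their theorem concerns unweighted graphs, and its constant depends on the class.

### What is new

The Theorem implies the main theorem of [1] at full strength and answers the open question posed there. To my knowledge, the bound O(kn²) is also new.

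The idea of recursing on the two sides of a balanced cut made of k bicliques is taken from Ducoffe [2]. Three changes shorten the argument and remove the logarithms.

1. **Bicliques are inserted one direction at a time.** The new distances are then given by a single formula in the old ones (Lemma 1). This replaces the graph searches, the distance labels and their decoding.
2. **Every cut is read off the original expression tree** (Lemma 2). No other decomposition is built or maintained.
3. **The work at a cut is charged to the vertex pairs that it separates.** Each pair pays once, so the depth of the recursion does not enter the bound.

Both lemmas have classical roots. Lemma 1 is a Floyd–Warshall step [6] through an imaginary vertex that stands for a biclique. Replacing a biclique by such a vertex is a device of Feder and Motwani [7]. Lemma 2 is the folklore 1/3–2/3 split of a binary tree. We prove both, so the proof depends on no cited result.

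## 2. The proof

### Inserting a biclique

We use the convention min ∅ = ∞.

**Lemma 1.** *Let H be a digraph with non-negative vertex weights and distance matrix D. Let X and Y be disjoint vertex sets, and let H′ be obtained from H by adding all arcs from X to Y. Put*

$$p[u]=\min_{x\in X}D[u,x],\qquad q[v]=\min_{y\in Y}D[y,v].$$

*Then the distance from u to v in H′ is*

$$\min\{\,D[u,v],\ p[u]+q[v]\,\}.\tag{1}$$

*Proof.* Each of the two terms, if finite, is the weight of a u–v walk in H′. For the second term, walk from u to the best x ∈ X, take the arc to the best y ∈ Y, and walk on to v.

Conversely, consider any u–v walk in H′. If it uses no new arc, its weight is at least D[u,v]. Otherwise, its part before the first new arc is a walk in H from u to X, and its part after the last new arc is a walk in H from Y to v. These parts occupy disjoint positions of the walk and weights are non-negative, so the walk has weight at least p[u] + q[v]. ∎

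Let Insert(U, X, Y) denote this update applied to the U × U block of a matrix D: first compute p and q, then replace each entry of the block by (1). It takes O(|U|²) time.

### Finding a cut

Let T be the syntax tree of the k-expression with its unary nodes suppressed. It is a binary tree with leaf set V and 2n − 1 nodes. For a node t, let Vₜ be the set of leaves in its subtree.

**Lemma 2.** *Given T and a set U ⊆ V of size s ≥ 2, one can find in O(n) time a partition of U into sets A and B, each of size at least s/3, such that the vertices of A have at most k distinct neighbourhoods in B.*

*Proof.* Compute the numbers |Vₜ ∩ U| in postorder, and stop at the first node t with |Vₜ ∩ U| ≥ s/3. Such a node exists because the root qualifies. Put A = Vₜ ∩ U and B = U ∖ Vₜ.

If t is a leaf, then |A| = 1 ≤ 2s/3. Otherwise, each of its two children contributes fewer than s/3 vertices, so |A| < 2s/3. In both cases |B| ≥ s/3.

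Two vertices with the same label at t have equal labels in all later operations. Edges between Vₜ and V ∖ Vₜ are created only by later joins, and joins depend only on labels. Hence the two vertices have the same neighbours in V ∖ Vₜ, which contains B. There are only k labels. ∎

### The algorithm

Build T and the adjacency matrix of G. Set D[v,v] = ω(v) for all v, and D[u,v] = ∞ for u ≠ v. Then call Solve(V).

```
Solve(U):
    if |U| = 1: return
    split U into A and B by Lemma 2
    Solve(A); Solve(B)
    group the vertices of A by their neighbourhood in B
    for each group X, with neighbourhood Y ⊆ B:
        Insert(U, X, Y); Insert(U, Y, X)
```

**Correctness.** A call on U changes only the U × U block of D. When the call starts, this block still has its initial values, since all earlier insertions were made on sets disjoint from U. We show by induction on |U| that when the call ends, the block is the distance matrix of the induced subgraph G[U].

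For |U| = 1 this holds by the initialization. Otherwise, after the two recursive calls, the blocks A × A and B × B are the distance matrices of G[A] and G[B], and the entries between A and B are still ∞. So the U × U block is the distance matrix of the disjoint union of G[A] and G[B]. The loop adds exactly the edges of G between A and B, each in both directions. By Lemma 1, after each insertion the block is the distance matrix of the digraph built so far. At the end this digraph is G[U]. Taking U = V gives all distances in G.

**Running time.** The initialization takes O(n²) time. The recursion makes n − 1 splits, so all uses of Lemma 2 together also take O(n²) time.

Consider the remaining work in a call with |U| = s ≥ 2, excluding its recursive calls. To form the groups, compare the adjacency row of each vertex of A, restricted to B, with one representative of each group found so far. There are at most k groups, so this takes O(ks²) time. The at most 2k insertions also take O(ks²) time.

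Since s² ≤ 9|A||B|, this work is O(k|A||B|), that is, O(k) for each pair of vertices that the call separates. Every unordered pair of distinct vertices is separated by exactly one call, so

$$\sum_{\text{splits }(A,B)}|A|\,|B|=\binom n2 .$$

The total time is therefore O(kn²). This proves the Theorem. ∎

## 3. Remarks

These remarks are not needed for the Theorem.

**Reporting paths.** Whenever an insertion strictly decreases D[u,v], store with that entry a pair (x, y) attaining p[u] and q[v]. For vertices at finite distance, let path(u, u) = (u). For u ≠ v, let path(u, v) be path(u, x) followed by path(y, v), where (x, y) is the last pair stored.

At the last decrease of D[u,v], the summands D[u,x] and D[y,v] already had their final values. Otherwise the edge xy would give a u–v walk lighter than the distance. By induction on the time of the last decrease, the recursion therefore terminates and returns a shortest walk whose two halves use only arcs inserted earlier. If the halves shared a vertex, those earlier arcs would already contain a u–v walk of no greater weight, and the decrease would not have been strict. So the output is a shortest path, and it is produced in time linear in its number of vertices.

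**Digraphs.** The Theorem also holds for directed k-expressions, in which a join adds all arcs from label i to label j. By the argument of Lemma 2, vertices of A with the same label at t have the same out-neighbourhood Y⁺ and the same in-neighbourhood Y⁻ in B. Group A by the pair (Y⁺, Y⁻), and call Insert(U, X, Y⁺) and Insert(U, Y⁻, X) for each group X.

**Independence of the weights.** The sequence of additions and minima performed by Solve does not depend on ω. Hence, for every graph of clique-width at most k, a single (min, +)-circuit of size O(kn²) computes all distances from the vertex weights.

## References

[1] S. Kratsch and F. Nelles. Efficient parameterized algorithms for computing all-pairs shortest paths. STACS 2020. arXiv:2001.04908.

[2] G. Ducoffe. Optimal diameter computation within bounded clique-width graphs. arXiv:2011.08448, 2020.

[3] G. Ducoffe. Optimal centrality computations within bounded clique-width graphs. IPEC 2021. doi:10.4230/LIPIcs.IPEC.2021.16.

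[4] É. Bonnet, J. Duron, M. Pilipczuk, M. Sokołowski and S. Toruńczyk. Time-optimal APSP and matrix multiplication in classes of linear neighborhood complexity. arXiv:2608.25212, 2026.

[5] B. Courcelle and S. Olariu. Upper bounds to the clique width of graphs. *Discrete Applied Mathematics* 101:77–114, 2000.

[6] R. W. Floyd. Algorithm 97: Shortest path. *Communications of the ACM* 5(6):345, 1962.

[7] T. Feder and R. Motwani. Clique partitions, graph compression and speeding-up algorithms. *Journal of Computer and System Sciences* 51(2):261–272, 1995.
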